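\documentclass[prd,aps,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Chiral Nonet Mixing in $\pi K$ Scattering to All Orders in the Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known predictions of the generalized linear sigma model for $\pi K$ scattering were obtained numerically, with two nonets and a leading order potential. Here the tree level model is treated analytically, for any number of nonets and any potential. Ward identities give the amplitude in closed form, up to a term proportional to the decay constants of the excited pions. Under explicit conditions on two moments of the bare spectrum and on the size of isosinglet exchange, the K-matrix amplitude is proved to have exactly one pole in a specified disc. This kappa pole is lighter than 0.92 GeV and broader than 0.35 GeV, and it does not require a light four-quark state. If the excited pions decouple from the axial current and the bare strange scalars lie above 1 GeV, the isospin-odd scattering length obeys the sharp bounds $0.0705\lesssim m_\pi a^-\lesssim0.0770$. Finally, for every potential, $\tan\delta_0^{1/2}-\tan\delta_0^{3/2}$ divided by its current algebra value increases with energy below the first bare state. The dispersively constrained data decrease between 0.8 and 1 GeV, so higher order terms in the potential cannot bring both channels into agreement with them.
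\end{abstract}

\maketitle

\section{Introduction}

The scalar mesons below 1 GeV are too light, and are ordered in the wrong way, to be ordinary $P$-wave quark-antiquark states. Jaffe accounted for both features with a four-quark structure \cite{Jaf}. The generalized linear sigma model \cite{global} develops this idea by letting a quark-antiquark chiral nonet mix with a four-quark one.

Fariborz, Pourjafarabadi, Zarepour and Zebarjad \cite{FPZZ} applied this model to $\pi K$ scattering. They unitarized the tree amplitude with the K-matrix and found numerically a pole at $s=\widetilde m^2-i\widetilde m\widetilde\Gamma$ with
\begin{equation}
\widetilde m=670\mbox{--}770\ {\rm MeV},\qquad \widetilde\Gamma=640\mbox{--}750\ {\rm MeV}.
\label{old}
\end{equation}
They also obtained a fair description of both S-waves up to about 1 GeV, and scattering lengths of the right order of magnitude. Their potential keeps the leading terms of an infinite series, and they named the omitted terms among the effects needed at higher energy. It was left open which predictions survive when those terms are included, and how far the description can be improved.

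The reference values for the physical amplitude come from dispersion relations \cite{DM,PR16,PR20}. In particular, Ref.~\cite{PR20} gives
\begin{equation}
\sqrt{s_\kappa}=(648\pm7)-i(280\pm16)\ {\rm MeV},\quad
m_\pi a_0^{1/2}=0.224\pm0.011,\quad m_\pi a_0^{3/2}=-0.048\pm0.006 .
\label{RS}
\end{equation}

Several earlier works go beyond a particular potential. The method of generating equations is due to Schechter and Ueda \cite{SU}, and Ref.~\cite{LsM} used it to compute $\pi K$ scattering with one nonet. With two nonets it was applied to the spectrum in Ref.~\cite{toy}, and to the current algebra theorem for massless pions in Ref.~\cite{FJS07}. The sum rule that appears below is a tree level Adler--Weisberger relation, in the algebraic form given by Weinberg \cite{W69}. Magalh\~aes and Robilotta \cite{MR} reduced the pole condition of a simple chiral K-matrix model to a quadratic equation, and a quadratic approximation also serves here as the comparison function. More recently, a pole-plus-background form suggested by Ref.~\cite{FPZZ} was fitted to the data with free complex coefficients \cite{FHS}. To our knowledge, no earlier work locates the pole or bounds the amplitude for a general multi-nonet potential at physical masses.

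That is the purpose of this paper. We turn the existence of the light kappa pole into a theorem for a large class of potentials, with crossed channel exchange included. We also replace the qualitative statement on scattering lengths by a sharp bound in the isospin-odd channel, and we prove a limit on what any potential can achieve. The results concern the tree level model with K-matrix unitarization. They do not improve the dispersive values (\ref{RS}).

Section II fixes the notation. In Sec.~III we derive an inequality that needs no chiral symmetry and compare it with the data. Section IV recalls the single nonet model, and Sec.~V gives the Ward identities of the general one. The amplitude, the pole and the scattering length are obtained in Sec.~VI, and Sec.~VII is a summary. Two appendices contain the elementary estimates.

\section{Set up and notation}

Dimensionful quantities are in powers of GeV. We take $m_\pi=0.13957$, $m_K=0.496$ and $F=0.131$, and write $\Sigma=m_K^2+m_\pi^2$ and $D=m_K^2-m_\pi^2$. The kinematics is
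\begin{equation}
4q^2=s-2\Sigma+\frac{D^2}{s},\qquad t=-4q^2\tau,\qquad u=2\Sigma-s+4q^2\tau,\qquad 0\le\tau\le1 .
\end{equation}
The S-wave projection is the average over $\tau$, denoted by $\langle\cdots\rangle$.

For any potential, the tree amplitude consists of a contact term and the exchange of isodoublet scalars $\kappa_i$ and isosinglet scalars $f_j$ \cite{FPZZ}:
\begin{align}
A^{3/2}(s,t,u)&=-\gamma^{(4)}+\sum_i\frac{\gamma_i^2}{m_i^2-u}+\sum_j\frac{\gamma_{f_jKK}\gamma_{f_j\pi\pi}}{m_{f_j}^2-t},\nonumber\\
A^{1/2}(s,t,u)&=\tfrac32A^{3/2}(u,t,s)-\tfrac12A^{3/2}(s,t,u).
\label{tree}
\end{align}
The bare masses $m_i$ are assumed to lie above the threshold $s_+=(m_K+m_\pi)^2$. The bare and unitarized S-waves are
\begin{equation}
T_0^{IB}=\rho\,\langle A^I\rangle=\tan\delta_0^I,\qquad
T_0^I=\frac{T_0^{IB}}{1-iT_0^{IB}},\qquad \rho=\frac{q}{8\pi\sqrt s}.
\end{equation}
Resonances are the zeros of $1-iT_0^{IB}$, continued from the physical region into ${\rm Im}\,s<0$.

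\section{A general K-matrix constraint on the $\pi K$ data}

We first ask what follows from Eq.~(\ref{tree}) with arbitrary couplings. The contact term and the isosinglets cancel in the difference of the two channels. Dividing this difference by its current algebra value, we define
\begin{equation}
R(s)=\frac{\tan\delta_0^{1/2}-\tan\delta_0^{3/2}}{3\rho\,\langle s-u\rangle/(2F^2)}
=F^2\sum_i\gamma_i^2\,{\cal K}(s,m_i^2),\qquad
{\cal K}(s,\mu)=\frac{1}{\langle s-u\rangle}\left\langle\frac{s-u}{(\mu-s)(\mu-u)}\right\rangle .
\label{Rdef}
\end{equation}

\emph{The function $R(s)$ is nondecreasing from threshold up to the lightest bare strange scalar that couples to $\pi K$.}

To prove this, take $s_+\le s<\mu$ and set
\begin{equation}
p=\frac{2q^2}{s-\Sigma}=\frac12\left(1-\frac\Sigma s\right)\left(1-\frac{4m_K^2m_\pi^2}{(s-\Sigma)^2}\right),\qquad
\theta=\frac{2(s-\Sigma)}{\mu+s-2\Sigma}.
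\end{equation}
Both increase with $s$, and $0\le p<1/2$, $0<\theta<1$. We have $s-u=2(s-\Sigma)(1-p\tau)$ and $\mu-u=(\mu+s-2\Sigma)(1-\theta p\tau)$. Expanding in $\theta p\tau$ gives
\begin{equation}
{\cal K}(s,\mu)=\frac{1}{(\mu-\Sigma)^2-(s-\Sigma)^2}\sum_{n=0}^\infty\theta^nI_n(p),\qquad
I_n(p)=\frac{p^n}{1-p/2}\left(\frac1{n+1}-\frac p{n+2}\right).
\end{equation}
The prefactor increases with $s$, and $I_0=1$. For $n\ge1$ and $p>0$, the function $I_n$ is positive and
\begin{equation}
\frac{d\ln I_n}{dp}>\frac np-\frac{n+1}{n+2-(n+1)p}>2n-2\ge0 .
\end{equation}
Thus ${\cal K}$ increases with $s$, and the claim follows from $\gamma_i^2\ge0$.

The proof uses neither chiral symmetry nor the form of its breaking. It also covers interactions with two derivatives among the same spin zero fields. These add to Eq.~(\ref{tree}) a polynomial linear in $s,t,u$. Its isospin-odd part is a multiple of $s-u$, which shifts $R$ by a constant.

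For the data we use the constrained fit of Ref.~\cite{PR16}, given by Eqs.~(7) and (11)--(15) and Tables I and II there, with the $I=1/2$ Adler zero at $s=0.236$. Its $I=1/2$ phase stays below $90^\circ$ up to 1 GeV, so a model that describes it has no coupled bare state in this range. The fit gives
\begin{equation}
\begin{array}{c|cccc}
\sqrt s&\tan\delta_0^{1/2}&\tan\delta_0^{3/2}&3\rho\langle s-u\rangle/(2F^2)&R\\ \hline
0.8&0.553&-0.159&0.619&1.15\\
1.0&1.180&-0.301&1.516&0.98
\end{array}
\end{equation}
Adding in quadrature the effects of the five quoted parameter errors, we find
\begin{equation}
R(\sqrt s=1.0)-R(\sqrt s=0.8)=-0.17\pm0.03 .
\label{drop}
\end{equation}
This has the forbidden sign. No potential, with any number of nonets and glueballs, reproduces the fit in both channels. At least one of the four phases must be missed by more than $1.5^\circ$, since shifting all four by that amount in the favorable direction still leaves $R$ falling from $1.05$ to $1.04$. The discrepancy is small enough to leave room for the qualitative agreement seen in Ref.~\cite{FPZZ}.

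A simple estimate points to the missing ingredient. Saturating the isospin-odd current algebra term by $\rho$ exchange multiplies $s-u$ by $m_\rho^2/(m_\rho^2-t)$. With $m_\rho^2=0.60$ this lowers $R$ by $0.125$ at 0.8 GeV and by $0.264$ at 1 GeV, which accounts for most of Eq.~(\ref{drop}).

\section{The single nonet model}

The simplest example will later show that our scattering length bounds are sharp. Take one nonet $M=S+i\phi$ with vacuum value ${\rm diag}(\alpha_1,\alpha_1,\alpha_3)$ and linear symmetry breaking. Let the invariant potential be $-c_2{\rm Tr}(MM^\dagger)+c_4{\rm Tr}(MM^\dagger MM^\dagger)$, plus the logarithmic anomaly term, which affects only the $\eta$ system. Then \cite{LsM,FPZZ}
\begin{equation}
F=2\alpha_1,\quad m_K^2-m_\pi^2=4c_4\alpha_3(\alpha_3-\alpha_1),\quad
m_\kappa^2-m_K^2=8c_4\alpha_1\alpha_3,\quad
\gamma_\kappa=4c_4\alpha_3=\frac{m_\kappa^2-m_K^2}{F}.
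\label{single}
\end{equation}
Hence $(m_\kappa^2-m_K^2)/D=2\alpha_1/(\alpha_3-\alpha_1)$. At fixed $m_\pi$, $m_K$ and $F$, every bare mass $m_\kappa>m_K$ occurs for some $\alpha_3>\alpha_1$.

\section{The generalized linear sigma model with an arbitrary potential}

Consider any number of chiral nonets $M_A$ in the $(3,\bar3)$ representation, and any number of chiral singlets. Collect their real components in a vector $\Phi$ with a canonical kinetic term, and let
\begin{equation}
V(\Phi)=V_0(\Phi)-j\cdot\Phi .
\end{equation}
The last term is the light quark mass term, with $j$ along $S_1^1+S_2^2$ of the quark-antiquark nonet. We require only that $V_0$ respect $SU(2)_L\times SU(2)_R$, strangeness, parity and charge conjugation. It may therefore contain the anomaly, and the strange quark mass to all orders. The vacuum $\Phi_0$ preserves isospin, strangeness and the discrete symmetries. We write $X$ for the squared mass matrix, and $V_3$, $V_4$ for the third and fourth derivatives of $V$ at $\Phi_0$.

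Let $Q$ be the real antisymmetric generator of $\delta M_A=\frac i2\{\tau_3,M_A\}$, with $\tau_3={\rm diag}(1,-1,0)$. Invariance of $V_0$ means that $\nabla V\cdot Q\Phi=-j\cdot Q\Phi$ for all $\Phi$. Differentiating one, two and three times at $\Phi_0$ gives
\begin{align}
XQ\Phi_0&=Qj,\label{W1}\\
V_3(Q\Phi_0,a,b)&=-a\cdot XQb-b\cdot XQa,\label{W2}\\
V_4(Q\Phi_0,a,b,c)&=-V_3(Qa,b,c)-V_3(a,Qb,c)-V_3(a,b,Qc).\label{W3}
\end{align}

Let $\Phi_n$ be the part of $\Phi_0$ along the fields $S_1^1+S_2^2$ of all the nonets, and put $f=|\Phi_n|$ and $F=\sqrt2f$. Then $Q^2\Phi_0=-\Phi_n$ and $Q^2j=-j$, while $Q^2=-1/4$ on the strange fields. The unit vector $e=Q\Phi_0/f$ is the neutral pion field that appears in the axial current. It need not be the physical pion $\pi$:
\begin{equation}
e=\pi\cos\epsilon+\pi'\sin\epsilon,\qquad \tan\epsilon\le\frac{m_\pi^2}{m_{\pi'}^2}\tan\theta_\pi .
\label{eps}
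\end{equation}
Here $\pi'$ is a unit combination of excited pions, $m_{\pi'}$ is the lowest excited mass, and $\theta_\pi$ is the acute angle between $\pi$ and the quark-antiquark direction $Qj$. The inequality follows on expanding $e=X^{-1}Qj/f$ in mass eigenstates. The decay constants are $F_\pi=F\cos\epsilon$ and $F_{\pi'}=F\sin\epsilon$. With one nonet $\epsilon=0$. For the reference parameters of Ref.~\cite{global}, $\epsilon=0.0053$.

\section{Predictions for $\pi K$ scattering}

\subsection{The amplitude}

Let $K$ be a real unit kaon eigenvector of $X$. The vector $\chi=2QK$ is a unit strange scalar with the same nonet composition as the kaon. Define
\begin{equation}
w_i=(\kappa_i\cdot\chi)^2,\qquad \sum_iw_i=1,\qquad \lambda_i=\frac1{m_i^2-m_K^2},\qquad
h(x)=\sum_i\frac{w_i\,x}{1-\lambda_ix},
\end{equation}
and put $x=s-m_K^2$ and $y=u-m_K^2$. With two nonets, $w_1$ is the squared cosine of the difference between the kappa and kaon mixing angles.

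For a unit pion vector $a$, the $\pi^0K$ amplitude $(A^{1/2}+2A^{3/2})/3$ is the quadratic form
\begin{align}
{\cal A}(a)={}&-V_4(a,a,K,K)+V_3(a,K,\cdot)\left[(X-s)^{-1}+(X-u)^{-1}\right]V_3(a,K,\cdot)\nonumber\\
&+V_3(a,a,\cdot)\,(X-t)^{-1}\,V_3(K,K,\cdot).
\end{align}
For $a=e$, Eqs.~(\ref{W1})--(\ref{W3}) give
\begin{align}
fV_3(e,K,\cdot)&=-\tfrac12(X-m_K^2)\chi,\qquad f^2V_3(e,e,\cdot)=X\Phi_n-j,\nonumber\\
f^2V_4(e,e,K,K)&=\tfrac12\chi\cdot(X-m_K^2)\chi+V_3(K,K,\Phi_n).
\end{align}
We insert these and use two identities: $(X-t)^{-1}X=1+t(X-t)^{-1}$, and $\Delta^2/(\Delta-x)-\Delta=x/(1-x/\Delta)$ with $\Delta=1/\lambda_i$. The contact term cancels, leaving
\begin{equation}
F^2{\cal A}(e)=\tfrac12\left[h(x)+h(y)\right]+g(t),\qquad
g(t)=2V_3\big(K,K,(X-t)^{-1}(t\Phi_n-j)\big).
\end{equation}
By isospin the structure (\ref{tree}) holds for any pion vector, so this combination determines both channels. In particular $\gamma_i^2(e)=w_i/(F\lambda_i)^2$. The physical amplitudes are therefore
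\begin{align}
F^2A^{3/2}&=h(y)+g(t)+E^{3/2},\nonumber\\
F^2A^{1/2}&=\tfrac32h(x)-\tfrac12h(y)+g(t)+E^{1/2}.
\label{amp}
\end{align}
The remainder $E^I$ is the difference between the quadratic form $F^2A^I$ at $\pi$ and at $e$. It equals the associated bilinear form at $(\pi-e,\pi+e)$, so it carries the factor $|\pi-e|=2\sin(\epsilon/2)$. Current algebra corresponds to $h(x)=x$, $g(t)=t-m_\pi^2$ and $E^I=0$.

\subsection{The kappa pole in the $I=1/2$ channel}

The pole is controlled by two moments of the spectrum and by the remaining background:
\begin{equation}
\ell=\sum_iw_i\lambda_i,\qquad v=\sum_iw_i(\lambda_i-\ell)^2,\qquad B(s)=\langle g(t)+E^{1/2}\rangle .
\end{equation}
The identities above do not fix the couplings $V_3(K,K,f_j)$, so we impose a bound on $B$. It is convenient to work with $z=1/x$ and the disc
\begin{equation}
{\cal D}:\ |z-z_0|\le\tfrac12,\qquad z_0=0.44+1.54i+(0.83-0.28i)\,\ell .
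\label{disc}
\end{equation}

\emph{Suppose that $\ell\le2/3$, that}
\begin{equation}
|B(s)+q^2|\le b\,|s-m_K^2|
\label{Bcond}
\end{equation}
\emph{on ${\cal D}$, and that either}
\begin{equation}
{\rm(i)}\quad b=0.2,\ \ v\le\ell\left(\tfrac23-\ell\right),\qquad{\rm or}\qquad
{\rm(ii)}\quad b=0.3,\ \ v\le0.01 .
\end{equation}
\emph{Then $T_0^{1/2}$ has exactly one pole in ${\cal D}$, and this pole is simple.}

The conditions on $\ell$ and $v$ in (i) hold for every choice of mixing angles when all coupled bare masses are at least 1.33 GeV. This is where the data place the first K-matrix pole \cite{FPZZ}. Lighter states are allowed if their weight is small enough. With $b=0.3$, condition (\ref{Bcond}) admits $B=0$, the current algebra value, and every constant multiple in between (Appendix A).

For the proof, set $\zeta=z-\ell$, $L=1+m_K^2z$ and $k=16\pi F^2$. The phase space factor is
\begin{equation}
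\rho=\frac{\eta}{16\pi L},\qquad \eta=\sqrt{1-\xi},\qquad \xi=2m_\pi^2z+(4m_K^2m_\pi^2-m_\pi^4)z^2,
\end{equation}
with the principal root. For ${\rm Im}\,s<0$ and $|s|>D$, we have ${\rm Im}\,u>0$ and, for $\tau>0$, ${\rm Im}\,t>0$. The S-wave projection is therefore analytic in this region, which contains ${\cal D}$. The poles of $T_0^{1/2}$ in ${\cal D}$ are the zeros of
\begin{equation}
G(z)=\frac{\zeta kL}{\eta}\left(1-iT_0^{\frac12B}\right)=\zeta\left[\frac{kL}\eta-iF^2\langle A^{1/2}\rangle\right].
\end{equation}
Introduce
\begin{equation}
C=-\tfrac12\langle y\rangle-q^2=\frac12\left(m_K^2-\frac{D^2}s\right),\qquad Z(z)=\frac{kL}\eta-iC .
\end{equation}
Equation (\ref{amp}) then gives, without approximation,
\begin{equation}
G=\left(\zeta Z-\tfrac{3i}2\right)-\tfrac{3i}2\left[\zeta h(x)-1\right]+\tfrac i2\,\zeta\langle h(y)-y\rangle-i\zeta(B+q^2).
\label{split}
\end{equation}

Since $h(x)=\sum_iw_i/(z-\lambda_i)$ and $\sum_iw_i(\lambda_i-\ell)=0$,
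\begin{equation}
\zeta h(x)-1=\frac1\zeta\sum_i\frac{w_i(\lambda_i-\ell)^2}{z-\lambda_i},\qquad
|\zeta h(x)-1|\le\frac v{Y_0|\zeta|}.
\end{equation}
Here $Y_0=1.04-0.28\ell$ is the least value of ${\rm Im}\,z$ on ${\cal D}$. Appendix A constructs a quadratic $G_0$ with exactly one zero in ${\cal D}$, and shows that on the boundary
\begin{align}
&|G_0|\ge0.496+0.052\ell,\qquad |\zeta Z-\tfrac{3i}2-G_0|\le0.008+0.03|\zeta|,\nonumber\\
&\tfrac12|\zeta\langle h(y)-y\rangle|\le0.215\ell,\qquad |\zeta x|\le1.003,\qquad 1.10-0.32\ell\le|\zeta|\le2.11 .
\label{est}
\end{align}
By Rouch\'e's theorem it is enough to show that
\begin{equation}
0.03|\zeta|+\frac{3v}{2Y_0|\zeta|}<0.488-1.003\,b-0.163\,\ell .
\label{goal}
\end{equation}
The left side is convex in $|\zeta|$, so only the two ends of its range need to be checked. At the lower end, $Y_0|\zeta|\ge1.144-0.641\ell$.

In case (i) we have $3v/2\le\ell(1-3\ell/2)\le1/6$. At the lower end, Eq.~(\ref{goal}) follows from
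\begin{equation}
\ell\left(1-\tfrac32\ell\right)<(0.254-0.154\ell)(1.144-0.641\ell).
\end{equation}
The difference of the two sides exceeds $1.598\ell^2-1.339\ell+0.290$, which has a negative discriminant and is therefore positive. At the upper end, the left side of Eq.~(\ref{goal}) is below $0.157$ and the right side is above $0.178$. In case (ii), the left side is below $0.072$ at both ends and the right side is above $0.078$. This completes the proof.

In the $s$ plane, ${\cal D}$ is the disc with center $m_K^2+z_0^*/N$ and radius $1/(2N)$, where $N=|z_0|^2-1/4$. Letting $\ell$ range from $0$ to $2/3$, we obtain
\begin{equation}
0.21<\widetilde m^2<0.83,\qquad 0.33<\widetilde m\widetilde\Gamma<0.89 .
\label{range}
\end{equation}
Every model in the class thus has a kappa with $\widetilde m<0.92$ GeV and $\widetilde\Gamma>0.35$ GeV.

\subsection{Comparison with the leading order and dispersive poles}

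The reference point of Ref.~\cite{global} has $m[\pi(1300)]=1.215$ GeV and a quark mass ratio of 30. Its bare kappa masses are $1.067$ and $1.624$. In the basis of two-quark and four-quark fields, its eigenvectors are
\begin{equation}
K=(0.925,\,0.379),\qquad \kappa_1=(0.284,\,-0.959),\qquad \kappa_2=(0.959,\,0.284).
\end{equation}
It follows that
\begin{equation}
w_1=0.01,\qquad w_2=0.99,\qquad \ell=0.43,\qquad v=0.005 .
\end{equation}
As a check, the Ward identities give $|\gamma_{1,2}(e)|=0.67$ and $18.0$, while the explicit vertices of Ref.~\cite{FPZZ} give $0.65$ and $18.0$. The isosinglet parameters of Ref.~\cite{global} give approximately
\begin{equation}
g(t)\simeq t\left[\frac{0.23}{0.55-t}+\frac{0.24}{2.23-t}-\frac{0.46}{3.18-t}\right]-0.008 ,
\end{equation}
so that $|B+q^2|\simeq0.12|x|$ at $z_0$, well below the bound in case (ii).

For $\ell=0.43$, the point $z_0$ corresponds to $\widetilde m=0.74$ GeV and $\widetilde\Gamma=0.72$ GeV. Both lie in the numerical ranges (\ref{old}). This comparison is only a consistency check, since the reference point has $m_K=0.515$ and our constants refer to the physical kaon mass.

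The light, mostly four-quark state carries only one percent of the weight at this point. Setting $w_1=0$ lowers $\ell$ by $0.007$, and the value of $\sqrt s$ at $z_0$ moves by less than 2 MeV. The theorem guarantees the broad pole with or without such a state. The pole by itself is therefore not evidence for a light four-quark nonet. This agrees with the generation of the kappa by rescattering in unitarized chiral theories \cite{OO}.

The dispersive pole (\ref{RS}) lies at $z=0.68+2.58i$. It stays in the rectangle
\begin{equation}
0.3\le{\rm Re}\,z\le1.1,\qquad 2.25\le{\rm Im}\,z\le3
\label{box}
\end{equation}
when either of its two numbers is moved by two standard deviations. Appendix B proves the following. \emph{If all coupled bare masses are at least 1 GeV, and Eq.~(\ref{Bcond}) holds on this rectangle with $b=0.3$, then $T_0^{1/2}$ has no pole in it.} Within these conditions, higher order terms cannot move the K-matrix pole to the dispersive position.

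\subsection{Scattering lengths}

The K-matrix leaves the scattering lengths unchanged. For $a^-=(a_0^{1/2}-a_0^{3/2})/3$, Eq.~(\ref{Rdef}) gives $a^-=R(s_+)\,a^-_{\rm CA}$, where \cite{W66}
\begin{equation}
m_\pi a^-_{\rm CA}=\frac{m_\pi^2m_K}{4\pi F^2(m_K+m_\pi)}=0.0705 .
\end{equation}
At threshold $u=(m_K-m_\pi)^2$. With the couplings $\gamma_i(e)$, the value of $R(s_+)$ is
\begin{equation}
R_e=\sum_i\frac{w_i}{(1-\lambda_im_\pi^2)^2-4m_K^2m_\pi^2\lambda_i^2}.
\end{equation}
Each denominator is positive, decreases with $\lambda_i$, and equals one at $\lambda_i=0$. Suppose that all coupled bare masses are at least $m_*$, and let $\lambda_*=1/(m_*^2-m_K^2)$. Then, for $\epsilon=0$,
\begin{equation}
1<\frac{a^-}{a^-_{\rm CA}}\le\frac1{(1-\lambda_*m_\pi^2)^2-4m_K^2m_\pi^2\lambda_*^2}.
\label{window}
\end{equation}
No condition on isosinglet exchange is needed. By Sec.~IV a single nonet attains every value in this interval, so both bounds are sharp. The lower end is $m_\pi a^-=0.0705$. The upper end is $0.0770$ for $m_*=1$ GeV and $0.0730$ for $m_*=1.33$ GeV.

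For $\epsilon\ne0$ we have $\gamma_i(e)=\gamma_i\cos\epsilon+\gamma_i'\sin\epsilon$, where $\gamma_i'$ is the coupling to $\pi'K$. Let $R'$ be the sum (\ref{Rdef}) at $s_+$ with $\gamma_i'$ in place of $\gamma_i$. The triangle inequality gives
\begin{equation}
\left|\cos\epsilon\,\sqrt{R(s_+)}-\sqrt{R_e}\right|\le\sin\epsilon\,\sqrt{R'} .
\end{equation}

The window for $m_*=1$ GeV contains the values $0.0766$ \cite{NPLQCD} and $0.074$ \cite{ETM}, which were obtained from lattice QCD combined with chiral perturbation theory. It excludes the value $0.091\pm0.004$ implied by Eq.~(\ref{RS}), with errors added in quadrature. Reaching that central value with $\epsilon=0.0053$ would require $\sqrt{R'}>16$, that is, couplings of the excited pion more than ten times those of the pion. Since the model contains no chiral loops, this does not decide between the lattice and dispersive results.

\section{Summary and discussion}

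We have extended the analysis of Ref.~\cite{FPZZ} from one truncated potential to any number of nonets and any potential. The amplitude is given by Eq.~(\ref{amp}). Apart from a remainder of order $F_{\pi'}/F_\pi$, the strange scalars enter only through their masses and their overlaps with the chiral partner of the kaon.

A light and broad kappa is a general property of this amplitude. It is the unique pole in the disc (\ref{disc}), whose position depends on the single number $\ell$. The range (\ref{range}) is wider than Eq.~(\ref{old}) because it covers the whole class of models. It is conditional on the stated moment bounds and on Eq.~(\ref{Bcond}). The isospin-odd scattering length is confined to the sharp interval (\ref{window}), with an explicit correction for $F_{\pi'}\neq0$.

The same analysis shows what higher order terms cannot do. They cannot produce the decrease (\ref{drop}) at all. Under the conditions of Sec.~VI they cannot reach the dispersive pole or the dispersive scattering length. A precise description of $\pi K$ scattering in this framework therefore needs ingredients beyond the potential, such as vector exchange or a unitarization that includes the real part of the loops.

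\appendix

\section{Estimates on the disc}

The constants are $m_K^2=0.246016$, $D^2=0.051319$, $k=0.86261$ and $\xi=0.03896z+0.01879z^2$. Throughout, $0\le\ell\le2/3$.

\emph{Geometry.} From $|z_0|^2=2.5652-0.132\ell+0.7673\ell^2$ and $1.60-0.32\ell\le|z_0-\ell|\le1.61$ we find, on ${\cal D}$,
\begin{equation}
1.09\le|z|\le2.18,\qquad 1.10-0.32\ell\le|\zeta|\le2.11,\qquad {\rm Re}\,z\ge0.83\ell-0.06,\qquad {\rm Im}\,z\ge0.853 .
\end{equation}
The third inequality gives $|\zeta|^2\le|z|^2+0.12\ell-0.66\ell^2$, and hence $|\zeta x|\le1.003$. Every ${\cal D}$ lies in the disc $|z-z_c|\le0.83$ with $z_c=0.75+1.45i$.

\emph{Linearization of $Z$.} At $z_c$,
\begin{equation}
\eta^2=0.99972-0.09736i,\quad |\xi'|=0.0865,\quad |L|=1.237,\quad Z=0.9791+0.2567i,\quad Z'=0.2407+0.0655i .
\end{equation}
On the larger disc it follows that $|\xi'|\le0.118$, $0.919\le|\eta^2|\le1.09$ and $1.032\le|L|\le1.442$. In particular $|s|=|L/z|>D$ on ${\cal D}$. The second derivative is
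\begin{equation}
Z''=\frac{km_K^2\xi'}{\eta^3}+kL\left(\frac{\xi''}{2\eta^3}+\frac{3\xi'^2}{4\eta^5}\right)-\frac{iD^2m_K^2}{L^3},
\end{equation}
so $|Z''|\le0.0285+0.0427+0.0115<0.083$. Put $\alpha=0.894-0.142i$ and $\beta=0.241+0.066i$. The function $\alpha+\beta z$ differs from the tangent to $Z$ at $z_c$ by less than $0.001$ on the larger disc. Taylor's theorem gives
\begin{equation}
|Z-\alpha-\beta z|\le\tfrac12(0.083)(0.83)^2+0.001<0.03 .
\end{equation}

\emph{The comparison function.} With $d=z-z_0$, we have $\zeta(\alpha+\beta z)-3i/2=P+G_0$, where $G_0=d\,(S+\beta d)$ and
\begin{align}
S&=0.9028+0.6584i+(0.1960-0.0914i)\ell,\nonumber\\
P&=-0.0023-0.0029i+(0.0353+0.0355i)\ell-(0.0407+0.0590i)\ell^2 .
\end{align}
The real and imaginary parts of $P$ are each below $0.0056$ in magnitude, so $|P|\le0.008$. Projecting $S$ on its direction at $\ell=0$ gives $|S|\ge1.117+0.104\ell$. Since $|\beta|<1/4$, the only zero of $G_0$ in ${\cal D}$ is $d=0$, and $|G_0|\ge0.496+0.052\ell$ for $|d|=1/2$.

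\emph{The $u$ channel.} The variable $y$ runs over the straight segment between
\begin{equation}
y_f=-x(1-2m_\pi^2z)\qquad{\rm and}\qquad y_b=-2C=-0.0374-\frac{0.2086}L .
\end{equation}
On ${\cal D}$ we have $|y_f|\le1.006/|z|$ and $|y_b|\le0.24$. Both endpoints have positive imaginary part. Moreover ${\rm Re}\,y_b<0$, and
\begin{equation}
\frac{{\rm Re}\,y_f}{{\rm Im}\,y_f}=\frac{2m_\pi^2|z|^2-{\rm Re}\,z}{{\rm Im}\,z}\le0.29 .
\end{equation}
The whole segment therefore lies in the convex cone ${\rm Im}\,y>0$, ${\rm Re}\,y\le0.29\,{\rm Im}\,y$. In this cone $|1-\lambda y|\ge0.96$ for every $\lambda\ge0$. From $h(y)-y=\sum_iw_i\lambda_iy^2/(1-\lambda_iy)$ we obtain
\begin{equation}
\tfrac12|\langle h(y)-y\rangle|\le\frac{\ell}{1.92}\,\frac{|y_f|^2+|y_f||y_b|+|y_b|^2}{3}.
\label{ubound}
\end{equation}
The last fraction, multiplied by $|z|$, is at most $(1.013/|z|+0.2415+0.0576|z|)/3\le0.412$. Multiplying by $|\zeta/z|$, which is in fact below $1.0024$, and using the unrounded values $0.4112$ and $1.9208$, gives the bound $0.215\ell$. This establishes Eq.~(\ref{est}).

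\emph{The range of Eq.~(\ref{Bcond}).} For $B=0$ its left side is $|q^2|=|x\eta^2/(4L)|$. For current algebra it is $|q^2+m_\pi^2|=|x(1+m_\pi^2z)^2/(4L)|$. Both are below $0.27|x|$ on ${\cal D}$, and the condition is convex in $B$.

\section{Absence of a pole in the dispersive region}

Bare masses of at least 1 GeV imply $\ell\le4/3$. On the rectangle (\ref{box}), write $Y={\rm Im}\,z$. There
\begin{equation}
|x|\le0.441,\qquad |L|\ge1.208,\qquad |y_f|\le0.441,\qquad |y_b|=2|C|\le0.211 .
\end{equation}
We also have $|s|>D$, and $y$ lies in the cone of Appendix A, so Eq.~(\ref{ubound}) applies. Since $|h(x)|\le1/Y$,
\begin{equation}
F^2|\langle A^{1/2}\rangle|\le\tfrac32|h(x)|+|C|+\tfrac12|\langle h(y)-y\rangle|+|B+q^2|
\le0.667+0.106+0.077+0.133=0.983 .
\end{equation}
On the other hand,
\begin{equation}
|L|^2\ge1.153+0.0605Y^2,\qquad 0<{\rm Re}\,\eta^2\le0.987+0.0188Y^2,\qquad |{\rm Im}\,\eta^2|\le0.0803Y .
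\end{equation}
The last two bounds give $|\eta^2|\le0.987+0.0218Y^2$. The resulting lower bound on $|L|^2/|\eta^2|$ increases with $Y$, and at $Y=2.25$ it gives $|kL/\eta|>0.99$. Hence $|T_0^{\frac12B}|<1$ throughout the rectangle, and $1-iT_0^{\frac12B}$ has no zero there.

\begin{thebibliography}{99}
\bibitem{Jaf} R.~L. Jaffe, Phys. Rev. D {\bf 15}, 267 (1977).
\bibitem{global} A.~H. Fariborz, R. Jora and J. Schechter, Phys. Rev. D {\bf 79}, 074014 (2009), arXiv:0902.2825.
\bibitem{FPZZ} A.~H. Fariborz, E. Pourjafarabadi, S. Zarepour and S.~M. Zebarjad, ``Chiral Nonet Mixing in $\pi K$ Scattering,'' arXiv:1511.01623.
\bibitem{DM} S. Descotes-Genon and B. Moussallam, Eur. Phys. J. C {\bf 48}, 553 (2006).
\bibitem{PR16} J.~R. Pel\'aez and A. Rodas, Phys. Rev. D {\bf 93}, 074025 (2016), arXiv:1602.08404.
\bibitem{PR20} J.~R. Pel\'aez and A. Rodas, Phys. Rev. Lett. {\bf 124}, 172001 (2020), arXiv:2001.08153.
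\bibitem{SU} J. Schechter and Y. Ueda, Phys. Rev. D {\bf 3}, 2874 (1971).
\bibitem{LsM} D. Black, A.~H. Fariborz, S. Moussa, S. Nasri and J. Schechter, Phys. Rev. D {\bf 64}, 014031 (2001), hep-ph/0012278.
\bibitem{toy} A.~H. Fariborz, R. Jora and J. Schechter, ``Toy model for two chiral nonets,'' hep-ph/0506170.
\bibitem{FJS07} A.~H. Fariborz, R. Jora and J. Schechter, ``Two chiral nonet model with massless quarks,'' arXiv:0707.0843.
\bibitem{W69} S. Weinberg, Phys. Rev. {\bf 177}, 2604 (1969).
\bibitem{MR} P.~C. Magalh\~aes and M.~R. Robilotta, PoS {\bf Confinement8}, 165 (2008).
\bibitem{FHS} A.~H. Fariborz, J. Ho and T.~G. Steele, arXiv:2501.12601.
\bibitem{OO} J.~A. Oller and E. Oset, Phys. Rev. D {\bf 60}, 074023 (1999).
\bibitem{W66} S. Weinberg, Phys. Rev. Lett. {\bf 17}, 616 (1966).
\bibitem{NPLQCD} S.~R. Beane {\it et al.}, Phys. Rev. D {\bf 74}, 114503 (2006).
\bibitem{ETM} C. Helmes {\it et al.}, Phys. Rev. D {\bf 98}, 114511 (2018).
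\end{thebibliography}

\end{document}
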